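# A Variational Principle for Diffusion Quantum Monte Carlo Calculations of Excited States of Arbitrary Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

Fixed-node diffusion Monte Carlo (DMC) gives an upper bound on the lowest energy of a given symmetry when the trial function belongs to a real one-dimensional representation. Foulkes, Hood, and Needs showed that the bound can fail for degenerate levels. We obtain a fixed-node variational principle for every irreducible representation of any compact symmetry group. For a representation of real dimension $d$, each walker carries one extra unit vector in $d$ dimensions, which diffuses like a rigid rotor. If the rotational constant is at least $1/(2d+4)$ times the excitation energy, the DMC energy lies between the exact energy and the variational energy of the trial function. For Bloch states the bound is strictly lower than the fixed-phase bound, unless the fixed-phase solution already solves the Schrödinger equation away from its zeros. We also settle the status of the ordinary fixed-node method for finite groups. Under a general-position condition, it is variational only when the subgroup argument of Foulkes, Hood, and Needs says so. In all other cases their weaker bound can be raised by a fixed fraction of the gap.

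## I. Introduction

Diffusion Monte Carlo (DMC) finds low-lying states of many-electron systems by simulating evolution in imaginary time. For fermions it is usually stabilized by the fixed-node approximation [1,2], which confines the walkers to the regions where a trial function does not vanish. The resulting ground-state energy is an upper bound. Its error is therefore of known sign and of second order, and trial functions can be ranked by the energies they give.

For excited states these properties depend on symmetry. Foulkes, Hood, and Needs (FHN) [3] proved a result stated earlier by Caffarel and Claverie [4]. If a real trial function belongs to a one-dimensional representation of the symmetry group, the fixed-node energy cannot fall below the lowest level of that symmetry. FHN also gave a counterexample with a two-dimensional representation. For such cases they derived a weaker bound from the subgroup that preserves the nodes, but this may exclude nothing above the ground state.

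The restriction still appears in recent reviews [5], and the subgroup argument has been used in calculations on the nitrogen-vacancy center [6]. Degenerate levels are also discussed in Ref. 7. The fixed-phase method of Ortiz, Ceperley, and Martin [8] extends the bound to complex one-dimensional representations, including Bloch states. It does not in general isolate representations that are not induced from one-dimensional ones, such as the triplets of the icosahedral group. Transient methods [9] give upper bounds as well, but their variance grows exponentially with projection time.

Here we remove the restriction. We collect the $d$ partner trial functions into a vector $\boldsymbol\Phi(\mathbf R)$, introduce an auxiliary unit vector $\mathbf y$, and run fixed-node DMC with the real trial function $\mathbf y\cdot\boldsymbol\Phi(\mathbf R)$. Let $\omega$ be the rotational constant of $\mathbf y$ and $E_\omega$ the resulting energy. Our main result is

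$$
E(D)\le E_\omega\le E_{\rm FD}\le E_{\rm VMC}
\qquad\text{whenever}\qquad
\omega\ge\frac{E(D)-E_0}{2d+4}. \tag{1}
$$

In this formula $E(D)$ is the lowest energy with the symmetry $D$ of the trial function, $E_0$ is the ground-state energy, and $E_{\rm VMC}$ is the variational energy of the trial function. The "fixed-direction" energy $E_{\rm FD}$ is defined in Sec. V, and for $d=2$ it is the fixed-phase energy. No assumption is made about the ordering of the levels.

The construction draws on earlier ideas. Melton, Mitas, and co-workers [10] represent electron spins by continuous angles in fixed-phase DMC, with an auxiliary kinetic energy that annihilates the trial function. Our rotor term has the same form, but it carries the representation index and is used with fixed nodes. Making a complex problem real with an ancilla is also a familiar device; Ref. 11 combines it with the lattice fixed-node method. Once the enlarged problem is set up, our lower bound follows from the FHN theorem and an expansion in spherical harmonics.

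Section II fixes the notation and recalls the one-dimensional case. Section III determines what the ordinary method can and cannot guarantee. Section IV proves the new variational principle, and Sec. V compares it with the fixed-phase method. Section VI extends the tiling theorem, Sec. VII treats threefold symmetry explicitly, and Sec. VIII concludes.

## II. Fixed-Node Diffusion Monte Carlo for One-Dimensional Representations

The Hamiltonian is $\hat H=-\frac12\nabla^2+V(\mathbf R)$, acting in Euclidean configuration space or a periodic cell. The potential is real and local. We assume that $|V|$ is form bounded by the kinetic energy with arbitrarily small relative bound, as Coulomb potentials are. Spin projections are fixed, and "antisymmetric" refers to permutations of electrons of like spin. Wave functions are real and lie in the Sobolev space $H^1$, and trial functions are also locally Lipschitz. We write

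$$
Q(u,v)=\int\left(\tfrac12\nabla u\cdot\nabla v+Vuv\right)d\mathbf R,\qquad Q[u]=Q(u,u),
$$

with a sum over components for vector-valued functions. The energy of $u$ is $Q[u]/\|u\|^2$.

Let $G$ be a compact group of isometries that preserve $V$ and commute with the permutations. Let $D$ be a real orthogonal representation of $G$ of dimension $d$. A *multiplet* of type $D$ is an antisymmetric function $\boldsymbol\Phi$ with $d$ components such that

$$
\boldsymbol\Phi(g\mathbf R)=D(g)\boldsymbol\Phi(\mathbf R). \tag{2}
$$

The infimum of the energies of such multiplets is $E(D)$, and $E(D)\ge E_0$. A minimizer $\boldsymbol\Psi$ is an eigenfunction of $\hat H$ and will be called an exact multiplet. Statements that mention one assume that it exists and is locally Lipschitz, as Coulomb bound states are [12].

The representation of interest is taken to be irreducible over the real numbers. Complex representations are included by separating real and imaginary parts, so a Bloch function with $\mathbf k$ inequivalent to $-\mathbf k$ gives a multiplet with $d=2$. A real symmetric matrix that commutes with an irreducible $D$ is a multiple of the identity. Hence, for every unit vector $\mathbf e$,

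$$
Q[\mathbf e\cdot\boldsymbol\Phi]=Q[\boldsymbol\Phi]/d,\qquad
\|\mathbf e\cdot\boldsymbol\Phi\|^2=\|\boldsymbol\Phi\|^2/d. \tag{3}
$$

The nodal pockets of a scalar trial function $\Phi$ are the connected components of $\Omega=\{\Phi\ne0\}$. In each pocket, fixed-node DMC finds the lowest Dirichlet eigenvalue [2,13]. The infimum $E_{\rm FN}[\Phi]$ of these eigenvalues is the infimum of the energy over smooth functions with compact support in $\Omega$. We call $H^1$ limits of such functions *admissible*. Any continuous $u\in H^1$ that vanishes outside $\Omega$ is admissible. To see this, approximate it by $\operatorname{sgn}(u)(|u|-\delta)_+$, cut off at large distances, and smooth.

We need the FHN theorem in the following form.

*Suppose that a compact group of isometries preserves the Hamiltonian, and that $\Phi(\gamma\mathbf R)=\chi(\gamma)\Phi(\mathbf R)$ with $\chi=\pm1$. Then $E_{\rm FN}[\Phi]$ is the infimum of the energy over admissible $u$ that obey the same transformation law, have compact support in $\Omega$, and satisfy $u\Phi\ge0$.*

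Given a smooth $v$ with compact support in $\Omega$, set

$$
u(\mathbf R)=\operatorname{sgn}\Phi(\mathbf R)\left(\int v(\gamma\mathbf R)^2\,d\gamma\right)^{1/2}, \tag{4}
$$

where $d\gamma$ is the normalized invariant measure. This function is Lipschitz and has the required properties. Its norm and potential energy equal those of $v$. By the Cauchy–Schwarz inequality, $|\nabla u(\mathbf R)|^2\le\int|\nabla v|^2(\gamma\mathbf R)\,d\gamma$, so its kinetic energy is no larger. The same proof works on a Riemannian configuration space.

Finally, we call a closed set *negligible* if smooth functions with compact support outside it are dense in $H^1$. A finite union of closed submanifolds of codimension at least two is negligible. If the set is invariant under the symmetries, group averaging gives approximating functions with the same symmetry as their limit.

## III. Limits of the Ordinary Fixed-Node Method for Degenerate Levels

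In this section $G$ is finite, $d\ge2$, and the trial function is one row $\mathbf e\cdot\boldsymbol\Phi$ of a multiplet. Let $K$ be the subgroup on which $D(g)\mathbf e=\chi(g)\mathbf e$ with $\chi=\pm1$. Let $E^\chi$ be the lowest energy of antisymmetric functions transforming as $\chi$ under $K$. Equation (3) gives $E^\chi\le E(D)$, and the weaker principle of FHN is $E_{\rm FN}\ge E^\chi$. If $E^\chi=E(D)$, the calculation is variational. We now examine the case $E^\chi<E(D)$.

Choose representatives $g_1=1,g_2,\dots,g_m$ of the cosets $gK$. Put $\mathbf e_j=D(g_j)\mathbf e$ and, for any function $u$, put $u_j(\mathbf R)=u(g_j^{-1}\mathbf R)$. If $u$ is antisymmetric and transforms as $\chi$, then

$$
\mathbf U(\mathbf R)=\sum_{j=1}^m u_j(\mathbf R)\,\mathbf e_j
=\frac1{|K|}\sum_{g\in G}u(g^{-1}\mathbf R)\,D(g)\mathbf e \tag{5}
$$

is a multiplet of type $D$. Define

$$
\kappa=\frac dm\,\min_f\frac{\left|\sum_j f_j\mathbf e_j\right|^2}{\sum_jf_j^2}, \tag{6}
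$$

where $f\ne0$ ranges over those real vectors for which all the nonzero $f_j\mathbf e_j$ lie in one open half-space through the origin. These vectors form a finite union of closed faces of orthants, with the origin removed. The numerator does not vanish on them, so $\kappa>0$ by compactness. The constant depends only on $D$ and $\mathbf e$.

We first show that the subgroup bound can always be raised.

*Every trial multiplet satisfies*

$$
E_{\rm FN}[\mathbf e\cdot\boldsymbol\Phi]\ \ge\ \kappa E(D)+(1-\kappa)E^\chi. \tag{7}
$$

Take $u$ as in Eq. (4), using $K$ and the permutations, and let $u^\parallel=(d/m)\,\mathbf e\cdot\mathbf U$. Invariance of $Q$ gives $Q(u,\mathbf e\cdot\mathbf U)=Q(u_j,\mathbf e_j\cdot\mathbf U)$ for each $j$. Summing over $j$ and using Eq. (3), we find

$$
Q(u,u^\parallel)=\frac d{m^2}\,Q[\mathbf U]=Q[u^\parallel].
$$

The same identities hold for the overlap integral. Both $u^\parallel$ and $u-u^\parallel$ are antisymmetric and transform as $\chi$, so

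$$
Q[u]=Q[u^\parallel]+Q[u-u^\parallel]
\ge E(D)\|u^\parallel\|^2+E^\chi\left(\|u\|^2-\|u^\parallel\|^2\right).
$$

Wherever $u_j(\mathbf R)\neq0$, the fixed-node constraint gives $u_j(\mathbf R)\,\mathbf e_j\cdot\boldsymbol\Phi(\mathbf R)>0$. Thus $f_j=u_j(\mathbf R)$ is allowed in Eq. (6), and

$$
\|u^\parallel\|^2=\frac d{m^2}\|\mathbf U\|^2\ge\frac\kappa m\sum_j\|u_j\|^2=\kappa\|u\|^2 .
$$

This proves Eq. (7).

The full bound, on the other hand, fails arbitrarily close to the exact solution. Let $\boldsymbol\Psi$ be an exact multiplet and write $\Psi_j=\mathbf e_j\cdot\boldsymbol\Psi$. Our general-position condition is that the set $Z$ on which at least two of the $\Psi_j$ vanish is negligible. It holds when their nodal surfaces meet only in codimension two.

*If $Z$ is negligible and $E^\chi<E(D)$, there are trial multiplets arbitrarily close to $\boldsymbol\Psi$ in $H^1$ for which $E_{\rm FN}[\mathbf e\cdot\boldsymbol\Phi]<E(D)$.*

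The idea is to move the nodes in the direction of a lower state, as in the theory of nodal partitions [14], while keeping Eq. (2) exactly. Choose a smooth antisymmetric function $\phi$ of symmetry $\chi$, with compact support outside $Z$ and energy below $E(D)$. By compactness there is a $\delta>0$ such that, at each point of this support, at most one $|\Psi_j|$ is smaller than $3\delta$.

Let $h$ be a smooth function with $0\le h\le1$, equal to one on $[0,1]$ and zero on $[2,\infty)$. Set $\eta=\phi\,h(|\Psi_1|/\delta)$, which has the same symmetry as $\phi$. By Eq. (5),

$$
\boldsymbol\Phi=\boldsymbol\Psi+t\sum_j\eta_j\mathbf e_j
$$

is a multiplet of type $D$.

The group permutes the functions $|\Psi_i|$. Therefore $\eta_j(\mathbf R)\ne0$ implies $|\Psi_i(\mathbf R)|\ge3\delta$ for all $i\ne j$. Where $|\Psi_1|\le\delta$, only $\eta_1$ can contribute, and $\mathbf e\cdot\boldsymbol\Phi=\Psi_1+t\phi$. Where $|\Psi_1|>\delta$, neither of these two functions vanishes if $0<t<\delta/(m\max|\phi|)$. They consequently have the same zeros, and $u=\Psi_1+t\phi$ is admissible. Since $\Psi_1$ is an eigenfunction,

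$$
Q[u]-E(D)\|u\|^2=t^2\left(Q[\phi]-E(D)\|\phi\|^2\right)<0 .
$$

Letting $t\to0$ completes the proof.

For each Hamiltonian in general position, then, the ordinary method is variational for all trial multiplets *if and only if* $E^\chi=E(D)$. A principle that covers every representation requires a change in the simulation.

## IV. Irreducible Representations of Arbitrary Dimension

Let $G$ again be any compact symmetry group, and let $d\ge2$. Give each walker an additional coordinate $\mathbf y$ on the unit sphere in $d$ dimensions. We use the Hamiltonian and trial function

$$
\hat H_\omega=\hat H+\omega\,(\hat L^2-d+1),\qquad
\Theta(\mathbf R,\mathbf y)=\mathbf y\cdot\boldsymbol\Phi(\mathbf R), \tag{8}
$$

where $-\hat L^2$ is the Laplacian on the sphere and $\omega>0$. On spherical harmonics of degree $\ell$, the operator $\hat L^2-d+1$ has the eigenvalue

$$
\lambda_\ell=(\ell-1)(\ell+d-1).
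$$

In particular, $\lambda_1=0$ and $\lambda_3=2d+4$. Let $E_\omega$ be the fixed-node energy of $\hat H_\omega$ with the nodes of $\Theta$.

This is an ordinary fixed-node problem, with a local potential and positive weights. (DMC on curved spaces is described in Ref. 15.) The electrons diffuse as usual, and $\mathbf y$ diffuses with diffusion constant $\omega$. The two drift velocities and the local energy are

$$
\mathbf F_{\mathbf R}=\frac{\nabla_{\mathbf R}\Theta}{\Theta},\qquad
\mathbf F_{\mathbf y}=2\omega\left(\frac{\boldsymbol\Phi}{\Theta}-\mathbf y\right),\qquad
E_{\rm L}=\frac{\mathbf y\cdot\hat H\boldsymbol\Phi}{\mathbf y\cdot\boldsymbol\Phi}.
$$

The rotor contributes nothing to $E_{\rm L}$, which is constant for an exact multiplet. Each step requires the $d$ partner functions in place of one.

Let $\mathbf Y_\ell$ be a vector of real orthonormal harmonics of degree $\ell$. The equation $\mathbf Y_\ell(D(g)\mathbf y)=D_\ell(g)\mathbf Y_\ell(\mathbf y)$ defines an orthogonal representation $D_\ell$ of $G$, which may be reducible. Since $\mathbf Y_1$ is proportional to $\mathbf y$, we have $D_1=D$.

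*For every trial multiplet of type $D$ and every $\omega>0$,*

$$
E_\omega\ \ge\ \inf_{\ell\ {\rm odd}}\left[E(D_\ell)+\omega\lambda_\ell\right]
\ \ge\ \min\left\{E(D),\ E_0+(2d+4)\,\omega\right\}. \tag{9}
$$

The nodes of a single row are not preserved by $G$, but those of $\Theta$ are, provided that $\mathbf y$ is rotated along with the electrons. Consider the transformations

$$
(\mathbf R,\mathbf y)\longmapsto\left(gP\mathbf R,\ \sigma D(g)\mathbf y\right),
$$

where $g\in G$, $P$ is a permutation of like spins, and $\sigma=\pm1$. They form a compact group of isometries that preserve $\hat H_\omega$. By Eq. (2) they multiply $\Theta$ by $\sigma(-1)^P$, so $\Theta$ belongs to a real one-dimensional representation.

By Sec. II it suffices to consider functions $u(\mathbf R,\mathbf y)$ with this transformation law. They are odd in $\mathbf y$, so

$$
u=\sum_{\ell\ {\rm odd}}\mathbf u_\ell(\mathbf R)\cdot\mathbf Y_\ell(\mathbf y),\qquad
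\mathbf u_\ell(\mathbf R)=\int u(\mathbf R,\mathbf y)\,\mathbf Y_\ell(\mathbf y)\,d\mathbf y .
$$

Each $\mathbf u_\ell$ is antisymmetric. The substitution $\mathbf y\to D(g)\mathbf y$ in the integral gives $\mathbf u_\ell(g\mathbf R)=D_\ell(g)\mathbf u_\ell(\mathbf R)$, so $\mathbf u_\ell$ is a multiplet of type $D_\ell$. Orthogonality of the harmonics now yields

$$
\langle u|\hat H_\omega|u\rangle
=\sum_{\ell\ {\rm odd}}\left(Q[\mathbf u_\ell]+\omega\lambda_\ell\|\mathbf u_\ell\|^2\right)
\ge\sum_{\ell\ {\rm odd}}\left[E(D_\ell)+\omega\lambda_\ell\right]\|\mathbf u_\ell\|^2 . \tag{10}
$$

Terms with $\mathbf u_\ell=0$ are omitted. Since $\|u\|^2=\sum_\ell\|\mathbf u_\ell\|^2$, this is the first inequality in Eq. (9). The second follows because $E(D_\ell)\ge E_0$ and $\lambda_\ell\ge2d+4$ for $\ell\ge3$.

The fixed-node solution may still acquire components of the wrong symmetry, but each now costs rotational energy. We obtain the variational principle $E_\omega\ge E(D)$ for all $\omega\ge\omega_c$, where

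$$
\omega_c=\max\left\{0,\ \sup_{\ell=3,5,\dots}\frac{E(D)-E(D_\ell)}{\lambda_\ell}\right\}
\le\frac{E(D)-E_0}{2d+4}. \tag{11}
$$

Any overestimate of the excitation energy supplies a valid $\omega$. For example, $\omega=0.5$ eV is enough for a Bloch state at most 4 eV above the ground state. If no estimate is trusted, the excitation energy can be bounded by $E_{\rm VMC}-E_{\rm B}$. Here $E_{\rm B}\le E_0$ is the bosonic ground-state energy, which DMC computes without a sign problem.

Equation (10) also shows that $E_\omega$ is an infimum of nondecreasing affine functions of $\omega$. It is therefore nondecreasing and concave, and the smallest valid $\omega$ gives the best bound. For $d=2$, which includes Bloch states, the threshold cannot be lowered.

*Let $d=2$, and suppose that the zero set of an exact multiplet $\boldsymbol\Psi$ is negligible. If $0<\omega<\omega_c$, there are trial multiplets for which $E_\omega<E(D)$.*

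Choose an odd $\ell\ge3$ with $E(D_\ell)+\omega\lambda_\ell<E(D)$. There is a smooth multiplet $\mathbf a$ of type $D_\ell$, with compact support in $\{\boldsymbol\Psi\ne0\}$ and energy below $E(D)-\omega\lambda_\ell$. By the equality in Eq. (10),

$$
u=\mathbf y\cdot\boldsymbol\Psi+t\,\mathbf a\cdot\mathbf Y_\ell(\mathbf y)
$$

has energy below $E(D)$ for every $t\neq0$.

On the support of $\mathbf a$, $|\boldsymbol\Psi|$ is bounded away from zero. For small $t$, the function $u(\mathbf R,\cdot)$ therefore has exactly two zeros on the circle whenever $\boldsymbol\Psi(\mathbf R)\neq0$. They are simple, and they are antipodal because $u$ is odd. Let $\mathbf n(\mathbf R)$ be the midpoint of the semicircle on which $u>0$, and put $\boldsymbol\Phi=|\boldsymbol\Psi|\,\mathbf n$. The symmetries of $u$ make this a multiplet, and the implicit function theorem makes it locally Lipschitz. The functions $u$ and $\mathbf y\cdot\boldsymbol\Phi$ have the same zeros. Hence $u$ is admissible and $E_\omega<E(D)$.

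## V. Comparison with the Fixed-Phase Method

We next prove the upper bounds in Eq. (1). On $A=\{\boldsymbol\Phi\ne0\}$, let $\mathbf n=\boldsymbol\Phi/|\boldsymbol\Phi|$. Since $\mathbf n\cdot\nabla\mathbf n=0$, any scalar amplitude $\rho$ satisfies

$$
Q[\rho\mathbf n]=\int\left[\tfrac12|\nabla\rho|^2+\left(V+\tfrac12|\nabla\mathbf n|^2\right)\rho^2\right]d\mathbf R. \tag{12}
$$

Define the fixed-direction energy $E_{\rm FD}$ as the infimum of $Q[\rho\mathbf n]/\|\rho\|^2$ over Lipschitz $\rho$ with compact support in $A$. For $d=2$ and $\mathbf n=(\cos\varphi,\sin\varphi)$, the extra potential is $\frac12|\nabla\varphi|^2$, and $E_{\rm FD}$ is the fixed-phase energy [8]. For larger $d$, Eq. (12) is the direct generalization of that method.

*For every $\omega>0$, $E_\omega\le E_{\rm FD}\le E_{\rm VMC}$.*

The function $\rho\,\mathbf y\cdot\mathbf n$ vanishes wherever $\Theta$ does, so it is admissible. It contains only $\ell=1$, so its energy is $Q[\rho\mathbf n]/\|\rho\|^2$. This proves the first inequality. For the second, take $\rho=(|\boldsymbol\Phi|-\delta)_+$ with a cutoff at large distances. Then $\rho\mathbf n\to\boldsymbol\Phi$ in $H^1$ as $\delta\to0$ and the cutoff is removed.

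This completes the proof of Eq. (1). Taking $\omega$ large shows that $E_{\rm FD}\ge E(D)$ holds unconditionally, so Eq. (12) also gives a bound with no parameter to choose.

Equation (1) makes the error second order. If $\boldsymbol\Phi=\boldsymbol\Psi+\boldsymbol\delta$ with $\boldsymbol\Psi$ exact, and $\omega\ge\omega_c$, then

$$
0\le E_\omega-E(D)\le E_{\rm VMC}-E(D)
=\frac{Q[\boldsymbol\delta]-E(D)\|\boldsymbol\delta\|^2}{\|\boldsymbol\Phi\|^2}. \tag{13}
$$

The gain over $E_{\rm FD}$ is strict in all but exceptional cases.

*Suppose that the infimum defining $E_{\rm FD}$ is attained by $\boldsymbol\Xi=\rho\mathbf n$, in the $H^1$ closure of the functions allowed there. If $E_\omega=E_{\rm FD}$ for some $\omega>0$, then $\hat H\boldsymbol\Xi=E_{\rm FD}\boldsymbol\Xi$ throughout $A$.*

Under these assumptions $\mathbf y\cdot\boldsymbol\Xi$ is a minimizer of the fixed-node problem. It therefore obeys the weak eigenvalue equation for $\hat H_\omega$ wherever $\Theta\ne0$. Test this equation against a smooth product $\eta(\mathbf R)b(\mathbf y)$ supported in that region. The rotor term drops out because $\lambda_1=0$, leaving

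$$
\sum_{a=1}^d\left(\int b(\mathbf y)\,y_a\,d\mathbf y\right)
\left[Q(\Xi_a,\eta)-E_{\rm FD}\langle\Xi_a|\eta\rangle\right]=0 .
$$

Fix $\mathbf R_0\in A$ and take $\eta$ supported close to it. We may concentrate $b$ in turn near $d$ linearly independent directions in the hemisphere $\mathbf y\cdot\boldsymbol\Phi(\mathbf R_0)>0$. Each square bracket must then vanish, which is the assertion.

In a periodic cell the infimum is always attained. If the zero set of $\boldsymbol\Phi$ is negligible, the eigenvalue equation extends to the whole space. For such Bloch trial functions, every finite $\omega\ge\omega_c$ gives an upper bound strictly below the fixed-phase energy, unless the fixed-phase solution is an exact eigenstate.

## VI. The Tiling Theorem for Degenerate Levels

Ceperley's tiling theorem [16] states that the pockets of a fermionic ground state are equivalent by symmetry. FHN extended it to the lowest state of each one-dimensional representation. In the enlarged space it holds for every representation.

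*Each connected component of $A$ gives exactly two pockets of $\Theta$, which are exchanged by $\mathbf y\to-\mathbf y$. If $\boldsymbol\Phi$ is an exact multiplet of a Hamiltonian whose eigenfunctions cannot vanish on an open set, then all the pockets are equivalent by symmetry.*

A point with $\Theta>0$ can be joined to $(\mathbf R,\mathbf n(\mathbf R))$ by moving $\mathbf y$ within its hemisphere. Two points of the latter form can be joined within $\{\Theta>0\}$ exactly when their electron coordinates lie in the same component of $A$. This proves the first statement.

For the second we adapt Ceperley's argument. Let $B$ be the union of the images of one component under $G$ and the permutations. Let $\boldsymbol\Phi_B$ equal $\boldsymbol\Phi$ on $B$ and zero elsewhere. Since $\boldsymbol\Phi$ vanishes on the boundary of $B$, the truncation used in Sec. V shows that $\boldsymbol\Phi_B$ is a multiplet in $H^1$. It satisfies

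$$
Q[\boldsymbol\Phi_B]=Q(\boldsymbol\Phi,\boldsymbol\Phi_B)=E(D)\|\boldsymbol\Phi_B\|^2 ,
$$

so it is a minimizer and hence an eigenfunction. It vanishes on the open set $A\setminus B$, which must therefore be empty.

The hypothesis on eigenfunctions holds for Coulomb systems, whose eigenfunctions are analytic on the connected set away from the singularities. The Hamiltonian used to generate $\boldsymbol\Phi$ may be an approximate one with the same symmetries, and a positive invariant Jastrow factor does not alter the pockets. Whenever $A$ is connected there are just two pockets, however the trial function was obtained. In all these cases $E_\omega$ is independent of the initial distribution of walkers.

## VII. Threefold Example

Let $G=\{1,g,g^2\}$, and let $D(g)$ be a rotation through $2\pi/3$. This is the rotational symmetry of the counterexample of FHN. Here $K$ is trivial, so the subgroup bound is only $E_{\rm FN}\ge E_0$.

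The vectors allowed in Eq. (6) have lengths $a,b,c\ge0$ along three successive directions $60^\circ$ apart. Their sum has squared length

$$
a^2+b^2+c^2+ab+bc-ac\ge\tfrac12\left(a^2+b^2+c^2\right),
$$

with equality when $b=0$ and $a=c$. Thus $\kappa=1/3$. For any number of electrons, the ordinary fixed-node energy lies at least one third of the way from $E_0$ to $E(D)$.

When antisymmetry imposes no constraint, as in the one-electron examples of FHN, the best constant can be found.

*In the absence of an antisymmetry constraint,*

$$
E_{\rm FN}\ge\tfrac7{16}E_0+\tfrac9{16}E(D), \tag{14}
$$

*and $9/16$ cannot be replaced by a larger number.*

Take a Lipschitz function $u\ge0$ with compact support in one pocket, and put $u_j(\mathbf R)=u(g^{-j}\mathbf R)$, with $j$ taken modulo three. The three rotated copies of the trial function sum to zero, so they cannot all have the same sign. At least one $u_j$ therefore vanishes at each point. Where $u_{j+2}=0$, write $(u_j,u_{j+1})=s(\cos\alpha,\sin\alpha)$ with $0\le\alpha\le\pi/2$, and define

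$$
F=s\exp\left[i\left(\frac{2\pi j}3+\frac{4\alpha}3\right)\right].
$$

The definitions agree where they overlap. The function $F$ is Lipschitz, and $F(g\mathbf R)=e^{2\pi i/3}F(\mathbf R)$, so its real and imaginary parts form a multiplet of type $D$. Almost everywhere,

$$
\sum_j|\nabla u_j|^2=|\nabla s|^2+s^2|\nabla\alpha|^2,\qquad
|\nabla F|^2=|\nabla s|^2+\tfrac{16}9s^2|\nabla\alpha|^2 .
$$

Hence $3Q[u]=\frac7{16}Q[s]+\frac9{16}Q[F]$, while $\|s\|^2=\|F\|^2=3\|u\|^2$. The bounds $Q[s]\ge E_0\|s\|^2$ and $Q[F]\ge E(D)\|F\|^2$ give Eq. (14).

To see that the constant is optimal, take a free particle on a ring of length $2\pi$, with $g$ the translation by $2\pi/3$. Then $E_0=0$ and $E(D)=1/2$. Let $X$ be a smooth function with $X'>0$ and $X(\varphi+2\pi/3)=X(\varphi)+2\pi/3$, and let $\varphi(x)$ be its inverse. The function $\boldsymbol\Phi=(\cos\varphi,\sin\varphi)$ is a multiplet, and the positive pocket of $\cos\varphi$ has length

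$$
X(\pi/2)-X(-\pi/2)=\frac{2\pi}3+X(-\pi/6)-X(-\pi/2).
$$

This can be made arbitrarily close to $4\pi/3$. The pocket eigenvalue then approaches $9/32=\frac9{16}E(D)$.

The ring also allows a direct comparison of the three methods. Choose

$$
X(\varphi)=\varphi-\arcsin(t\sin3\varphi),\qquad0<t<\tfrac13 .
$$

The ordinary method, applied to $\cos\varphi$, has a pocket of length $\pi+2\arcsin t$. Its energy is too low at first order:

$$
E_{\rm FN}=\frac{\pi^2}{2(\pi+2\arcsin t)^2}=\frac12-\frac{2t}\pi+O(t^2).
$$

The fixed-phase method gives the lowest eigenvalue of $-\frac12\partial_x^2+\frac12\varphi'^2$. Here $\varphi'=1+3t\cos3x+O(t^2)$, and the mean of $\varphi'$ is exactly one. The mean of the potential is thus $\frac12+\frac94t^2+O(t^3)$, and its oscillating part contributes $-t^2$ in second-order perturbation theory. The energy is too high:

$$
E_{\rm FD}=\tfrac12+\tfrac54t^2+O(t^3).
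$$

For the rotor, write $\mathbf y=(\cos\theta,\sin\theta)$, so that $\Theta=\cos(\theta-\varphi(x))$. The representation $D_3$ is trivial, and Eq. (11) gives $\omega_c=1/16$. Because $\sin(\varphi-x)=t\sin3\varphi$, the function

$$
u=\cos(\theta-x)+t\cos3\theta
$$

vanishes on the nodes $\theta=\varphi(x)\pm\pi/2$. It is therefore admissible, and

$$
E_\omega\le\frac{\frac12+8\omega t^2}{1+t^2}.
$$

For $\omega<1/16$ this lies below $1/2$, confirming that the threshold is needed. At $\omega=1/16$ it combines with Eq. (9) to give $E_\omega=1/2$ exactly, for every allowed $t$. In this example the rotor removes the whole fixed-phase error, although the trial phase is not exact.

## VIII. Conclusions

The fixed-node variational principle fails for a degenerate level because the nodes of one partner are not invariant under the symmetry group. Adding $d-1$ angular coordinates produces a nodal surface that is invariant, and makes every unwanted symmetry cost rotational energy. Fixed-node DMC then gives an upper bound for the lowest level of any irreducible representation. The error is of second order, the tiling theorem holds, and the bound is never worse than the fixed-phase bound where both apply. For $d=2$ the threshold on the rotational constant is exact under the condition stated in Sec. IV. We have not determined whether it can be lowered for $d>2$.

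For finite groups, the ordinary method now has a two-sided description. If $E^\chi<E(D)$ and the exact nodes are in general position, then

$$
\kappa E(D)+(1-\kappa)E^\chi\ \le\ \inf_{\boldsymbol\Phi}E_{\rm FN}[\mathbf e\cdot\boldsymbol\Phi]\ <\ E(D).
$$

All the results concern real Hamiltonians with local potentials, in the limits of zero time step and infinite walker population. No simulations have been performed, and the size of the gain in real materials remains to be measured.

## References

1. J. B. Anderson, J. Chem. Phys. **63**, 1499 (1975); **65**, 4121 (1976).
2. P. J. Reynolds, D. M. Ceperley, B. J. Alder, and W. A. Lester, J. Chem. Phys. **77**, 5593 (1982).
3. W. M. C. Foulkes, R. Q. Hood, and R. J. Needs, Phys. Rev. B **60**, 4558 (1999); arXiv:cond-mat/9903204.
4. M. Caffarel and P. Claverie, J. Chem. Phys. **88**, 1088 (1988).
5. J. Feldt and C. Filippi, arXiv:2002.03622; A. Annarelli, D. Alfè, and A. Zen, arXiv:2412.06006.
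6. K. A. Simula and I. Makkonen, arXiv:2303.09851.
7. P. G. Hipes, Phys. Rev. B **83**, 195118 (2011).
8. G. Ortiz, D. M. Ceperley, and R. M. Martin, Phys. Rev. Lett. **71**, 2777 (1993).
9. D. M. Ceperley and B. Bernu, J. Chem. Phys. **89**, 6316 (1988); M. D. Jones, G. Ortiz, and D. M. Ceperley, Phys. Rev. E **55**, 6202 (1997).
10. C. A. Melton, M. Zhu, S. Guo, A. Ambrosetti, F. Pederiva, and L. Mitas, Phys. Rev. A **93**, 042502 (2016); C. A. Melton and L. Mitas, arXiv:1605.03813; Phys. Rev. E **96**, 043305 (2017).
11. S. Bravyi, G. Carleo, D. Gosset, and Y. Liu, Quantum **7**, 1173 (2023).
12. T. Kato, Commun. Pure Appl. Math. **10**, 151 (1957).
13. E. Cancès, B. Jourdain, and T. Lelièvre, Math. Models Methods Appl. Sci. **16**, 1403 (2006).
14. G. Berkolaiko, P. Kuchment, and U. Smilansky, Geom. Funct. Anal. **22**, 1517 (2012).
15. V. Melik-Alaverdian, G. Ortiz, and N. E. Bonesteel, arXiv:cond-mat/0001121.
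16. D. M. Ceperley, J. Stat. Phys. **63**, 1237 (1991).
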